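\documentclass[11pt,oneside,a4paper,reqno]{amsart}

\usepackage[a4paper,width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Qn}{\mathcal{Q}_n^{\mathrm{site}}}

\title{\bfseries Counting Minimal Vertex Cutsets by Energy Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassil recently proved that if a certain random walk with degree-dependent conductances escapes from every vertex of a graph with probability at least $\varepsilon$, then at most $K(\varepsilon)^n$ minimal vertex cutsets of size $n$ separate any given vertex from infinity. We give a short, self-contained proof, with the smaller constant $K(\varepsilon)=3^{1+4/\varepsilon}$. It uses neither the Gaussian Free Field nor percolation: the only tools are the Dirichlet principle, Pythagoras' theorem and the pigeonhole principle.
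\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ denotes a graph that is infinite, connected and locally finite. Given $o\in V$, we call $\Pi\subset V\setminus\{o\}$ a \textit{vertex cutset} from $o$ to $\infty$ if deleting $\Pi$ leaves $o$ in a finite component, and we call it \textit{minimal} if none of its proper subsets has this property. Write $\Qn(o)$ for the family of minimal vertex cutsets from $o$ to $\infty$ with exactly $n$ elements. The growth of these families is measured by
\[
\kappa^{\mathrm{site}}(G):=\sup_{n\geq 1}\,\sup_{o\in V}|\Qn(o)|^{1/n}.
\]
When this is finite, the Peierls argument shows that site percolation on $G$ has $p_c<1$.

Give each edge $\{x,y\}$ the conductance $c(x,y):=1/\max(\deg(x),\deg(y))$, so that
\begin{equation}\label{eq:pi}
\pi(x):=\sum_{y\sim x}c(x,y)\leq 1\qquad\text{for all }x\in V.
\end{equation}
Let $(X_t)_{t\in\mathbb{N}_0}$ be the walk that moves from $x$ to a neighbour $y$ with probability $c(x,y)$ and stays at $x$ with probability $1-\pi(x)$. We write $\mathbb{P}_x$ and $\mathbb{E}_x$ for its law and expectation when $X_0=x$. The purpose of this note is to give a simple proof of the following theorem, which is \cite[Theorem~1.1]{Bas26b} with a better constant.

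\begin{theorem}\label{thm:main}
Let $\varepsilon\in(0,1)$ and suppose that
\begin{equation}\label{eq:escape}
\mathbb{P}_v(\forall t\geq 1: X_t\neq v)\geq\varepsilon\qquad\text{for all }v\in V.
\end{equation}
Then $\kappa^{\mathrm{site}}(G)\leq 3^{1+4/\varepsilon}$.
\end{theorem}

To prove it, we give each finite, non-empty subfamily of $\Qn(o)$ a score between $0$ and $(1+4/\varepsilon)n$, which measures how much its members have in common. Unless the family is a single cutset, we can keep at least a third of its members and raise the score by at least $1$. This can be repeated at most $(1+4/\varepsilon)n$ times, and the theorem follows.

The corresponding result for edge cutsets is due to Easo, Severo and Tassion \cite[Theorem~2]{EST25}. Their method is to construct a random cutset that equals any prescribed minimal cutset of size $n$ with probability at least $K^{-n}$. Bassil's proof of Theorem~\ref{thm:main}, the only earlier one that we know of, follows this method and takes the random cutset to be the exposed boundary of an excursion cluster of the Gaussian Free Field. It requires a covering result for harmonic measure, the Markov and strong Markov properties of the field, positive association, and the connectivity estimate \cite[Proposition~3]{EST25}. It gives $\log K$ of order $\varepsilon^{-3/2}\log(1/\varepsilon)$ as $\varepsilon\to0$.

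We keep one idea from that proof. In \cite[Proposition~4.1]{Bas26b}, a greedy procedure inside a fixed cutset is shown to stop quickly, because each step adds at least $\varepsilon/4$ to an effective conductance that cannot exceed $n$. Our contribution is to attach the conductance to a \textit{family} of cutsets and to split the family in three at a well-chosen edge. The increments then count the cutsets directly, and no random cutset has to be constructed. Other precedents are credited at the end of Section~\ref{sec:split}.

Bassil deduces two corollaries from the theorem. The first is a universal gap at $1$ for the critical parameter of site percolation on vertex-transitive graphs \cite[Corollary~1.2]{Bas26b}. This was known for Cayley graphs \cite{PS23}, and it was obtained independently by Hartarsky, Severo and Teixeira \cite{HST26} through random contraction of edges in weighted graphs. The second is that $\kappa^{\mathrm{site}}(G)<\infty$ when the network $(V,E,c)$ has isoperimetric dimension greater than $2$ \cite[Corollary~1.3]{Bas26b}. Both deductions need only the statement of Theorem~\ref{thm:main} and not its proof, so we do not repeat them.

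\subsection*{AI Use Statement} The argument and the text of this note were produced by the language model Claude.

\section{Background, definitions and notation}\label{sec:background}

From now on we assume \eqref{eq:escape}, and we fix a vertex $o\in V$ and an integer $n\geq1$.

\subsection*{Interior of a cutset} For $\Pi\in\Qn(o)$, let $A_\Pi$ be the vertex set of the component of $o$ in $G\setminus\Pi$, the graph obtained by deleting $\Pi$. This set is finite, it contains $o$, and
\begin{equation}\label{eq:neighbour}
u\in A_\Pi\ \text{ and }\ v\sim u\quad\Longrightarrow\quad v\in A_\Pi\ \text{ or }\ v\in\Pi.
\end{equation}

\subsection*{Dirichlet energy} For finitely supported $f,g:V\to\mathbb{R}$, put
\[
\cE(f,g):=\sum_{\{x,y\}\in E}c(x,y)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big),\qquad \cE(f):=\cE(f,f).
\]
This is a symmetric, positive semi-definite bilinear form. Collecting the coefficient of each $f(x)$ gives
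\begin{equation}\label{eq:parts}
\cE(f,g)=\sum_{x\in V}f(x)\sum_{y\sim x}c(x,y)\big(g(x)-g(y)\big)=\sum_{x\in V}f(x)\big(g(x)-\mathbb{E}_x\,g(X_1)\big).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

We need a lower bound and an upper bound on the energy. The lower bound is one half of the classical Dirichlet principle (see \cite[Chapter~2]{LP16}), whose proof we recall. It is our only use of the assumption \eqref{eq:escape}.

\begin{lemma}\label{lem:lower}
If $f:V\to\mathbb{R}$ is finitely supported, then $\cE(f)\geq\varepsilon f(v)^2$ for all $v\in V$. In particular, $\cE$ is an inner product on the finitely supported functions.
\end{lemma}

\begin{proof}
Take a finite set $\Lambda$ containing $v$ and the support of $f$. Let $g(x)$ be the probability that the walk started at $x$ visits $v$ before it visits $V\setminus\Lambda$, time $0$ included. Then $g(v)=1$, $g$ vanishes outside $\Lambda$, and $g(x)=\mathbb{E}_x\,g(X_1)$ for $x\in\Lambda\setminus\{v\}$. Since $\mathbb{E}_v\,g(X_1)$ is at most the probability of returning to $v$, we have $\delta:=1-\mathbb{E}_v\,g(X_1)\geq\varepsilon$. By \eqref{eq:parts}, $\cE(f,g)=\delta f(v)$ and $\cE(g)=\delta$. The Cauchy--Schwarz inequality now gives $\delta^2f(v)^2\leq\delta\,\cE(f)$.
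\end{proof}

\begin{lemma}\label{lem:upper}
If $\Pi\in\Qn(o)$, then $\cE(\mathbf{1}_{A_\Pi})\leq n$.
\end{lemma}

\begin{proof}
The left-hand side is the total conductance of the edges leaving $A_\Pi$. Each of these has an endpoint in $\Pi$ by \eqref{eq:neighbour}, so the total is at most $\sum_{x\in\Pi}\pi(x)\leq n$ by \eqref{eq:pi}.
\end{proof}

\section{A large subfamily with a higher score}\label{sec:split}

Let $\cF\subseteq\Qn(o)$ be finite and non-empty. Call $f:V\to\mathbb{R}$ \textit{admissible} for $\cF$ if
\[
f=1\ \text{ on }\bigcap_{\Pi\in\cF}A_\Pi\qquad\text{and}\qquad f=0\ \text{ outside }\bigcup_{\Pi\in\cF}A_\Pi.
\]
The admissible functions are finitely supported and form a finite-dimensional affine space, which contains $\mathbf{1}_{A_\Pi}$ for every $\Pi\in\cF$. Let $h_\cF$ be the admissible function of least energy, that is, the orthogonal projection of $0$ onto this space with respect to $\cE$. By Pythagoras' theorem,
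\begin{equation}\label{eq:pythagoras}
\cE(f)=\cE(h_\cF)+\cE(f-h_\cF)\qquad\text{for every $f$ admissible for $\cF$}.
\end{equation}
Define the \textit{common part} and the \textit{score} of $\cF$ by
\[
P_\cF:=\bigcap_{\Pi\in\cF}\Pi\qquad\text{and}\qquad s(\cF):=|P_\cF|+\frac{4}{\varepsilon}\,\cE(h_\cF).
\]
We have $|P_\cF|\leq n$, and $\cE(h_\cF)\leq n$ by Lemma~\ref{lem:upper}. Hence
\begin{equation}\label{eq:range}
0\leq s(\cF)\leq(1+4/\varepsilon)n.
\end{equation}

\begin{proposition}\label{prop:split}
Every finite $\cF\subseteq\Qn(o)$ with $|\cF|\geq2$ has a subfamily $\cF'$ such that $|\cF'|\geq|\cF|/3$ and $s(\cF')\geq s(\cF)+1$.
\end{proposition}

\begin{proof}
As $|\cF|\geq 2$, the set $P_\cF$ is a proper subset of a minimal cutset, so $o$ lies in an infinite component of $G\setminus P_\cF$. On this component the finitely supported function $h_\cF$ takes the value $1$ (at $o$) and the value $0$. The component therefore contains an edge $\{u,v\}$ with
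\[
h_\cF(u)\geq\tfrac12>h_\cF(v),
\]
and in particular $v\notin P_\cF$. By \eqref{eq:neighbour}, the three subfamilies
\[
\cF_1:=\{\Pi\in\cF:u\notin A_\Pi\},\qquad
\cF_2:=\{\Pi\in\cF:v\in A_\Pi\},\qquad
\cF_3:=\{\Pi\in\cF:v\in\Pi\}
\]
cover $\cF$. Let $\cF'$ be one of largest size, so that $|\cF'|\geq|\cF|/3>0$.

Since $\cF'\subseteq\cF$, the function $h_{\cF'}$ is admissible for $\cF$, and $P_{\cF'}\supseteq P_\cF$. Thus \eqref{eq:pythagoras} and Lemma~\ref{lem:lower} give
\begin{align*}
s(\cF')-s(\cF)&=|P_{\cF'}\setminus P_\cF|+\frac4\varepsilon\,\cE(h_{\cF'}-h_\cF)\\
&\geq|P_{\cF'}\setminus P_\cF|+4\max_{x\in V}\big(h_{\cF'}(x)-h_\cF(x)\big)^2.
\end{align*}
The last expression is at least $1$ in each of the three cases:
\begin{itemize}
\item if $\cF'=\cF_1$, then $h_{\cF'}(u)=0$, whereas $h_\cF(u)\geq1/2$;
\item if $\cF'=\cF_2$, then $h_{\cF'}(v)=1$, whereas $h_\cF(v)<1/2$;
\item if $\cF'=\cF_3$, then $v\in P_{\cF'}\setminus P_\cF$. \qedhere
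\end{itemize}
\end{proof}

Several ingredients of this proof have appeared before. The energy $\cE(h_\cF)$ is the effective conductance between $\bigcap A_\Pi$ and $V\setminus\bigcup A_\Pi$, and the gain in the second case is essentially the increment in \cite[Proposition~4.1]{Bas26b}, an idea which Bassil credits to a discussion with a language model. An edge across which a function passes a threshold is also selected there, and earlier in the proof of \cite[Proposition~3]{EST25}. In online learning, energy increments of the same kind bound the number of mistakes made in predicting a labelling of a graph by a multiple of the cut size times the resistance diameter; see Herbster and Pontil \cite{HP07} and Herbster and Lever \cite{HL09}. Finally, counting sets with small boundary by branching on where the boundary lies is a familiar technique in combinatorics \cite{FV12}. A version driven by minimum cuts was recently applied to percolation in \cite{DLRSV26}.

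\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\cF\subseteq\Qn(o)$ be finite and non-empty. Starting from $\cF$, pass to the subfamily supplied by Proposition~\ref{prop:split} for as long as at least two cutsets remain. Each step raises the score by at least $1$, so by \eqref{eq:range} the process stops after some number $k\leq(1+4/\varepsilon)n$ of steps. Each step keeps at least a third of the cutsets, and exactly one is left at the end. Therefore
\[
|\cF|\leq3^k\leq3^{(1+4/\varepsilon)n}.
\]
As this holds for every finite, non-empty subfamily, $|\Qn(o)|\leq3^{(1+4/\varepsilon)n}$. Since $o$ and $n$ were arbitrary, $\kappa^{\mathrm{site}}(G)\leq3^{1+4/\varepsilon}$. \qed

\begin{remark}
The particular choice of conductances matters only through \eqref{eq:pi}. Suppose instead that all conductances equal $1$ and that simple random walk escapes from each vertex $v$ with probability at least $\varepsilon/\deg(v)$, as in \cite{EST25}. Then Lemma~\ref{lem:lower} still holds, by the Dirichlet principle, but Lemma~\ref{lem:upper} need not, and indeed $\kappa^{\mathrm{site}}(G)$ can be infinite \cite{Bas26a}. For \textit{edge} cutsets, however, Lemma~\ref{lem:upper} is immediate in this setting. The argument above, with $\cF_3:=\{\Pi\in\cF:\{u,v\}\in\Pi\}$, then also proves \cite[Theorem~2]{EST25}, although the original proof of that result has a better dependence on $\varepsilon$ as $\varepsilon\to0$.
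\end{remark}

\end{document}
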